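# Certified Structured Alternating Projections: Spectrally Sparse Recovery Beyond a 1/r Fraction of Adversarial Outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal of length $n$ is a sum of $r$ complex sinusoids, possibly damped. We observe about $m$ randomly chosen samples, and an adversary who sees the signal and the samples corrupts a fraction $\alpha$ of them. Existing Hankel methods require $\alpha\lesssim 1/r$, which is unavoidable for the worst frequencies. We show that this barrier disappears for typical frequencies. For $r\le n^{1-\varepsilon}$ uniformly random off-grid frequencies, a polynomial-time algorithm recovers the signal whenever
$$m\gtrsim r\log^7 n,\qquad \alpha\lesssim \min\{1,\sqrt n/r\}/\log n .$$
For $r\le n^{1/2-\varepsilon}$, it tolerates a constant fraction of outliers with the same nearly linear number of samples. The amplitudes, the outlier locations and the outlier values are arbitrary. The algorithm converges linearly from zero at rate $1/2$, is stable under additive noise, and needs no frequency separation, condition number bound or resampling. It replaces the truncated SVD in alternating projections by a semidefinite program over operators that provably cannot absorb a sparse vector.

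## I. Introduction

This paper concerns the recovery of a spectrally sparse signal
$$x_t=\sum_{j=1}^r a_j\omega_j^t,\qquad \omega_j=e^{2\pi\imath f_j-d_j},\qquad 0\le t<n, \tag{1}$$
from incomplete samples, some of which are grossly corrupted. Here $a_j$, $f_j$ and $d_j$ are the amplitudes, frequencies and damping factors. The Hankel matrix of $x$ has rank at most $r$, so the task is a structured form of robust low-rank matrix recovery.

Cai, Cai, Wang and Yin [1] introduced Accelerated Structured Alternating Projections (ASAP) for the fully observed case. They proved that it tolerates an outlier fraction of order $1/(\mu r\kappa)^2$, where $\mu$ and $\kappa$ are the incoherence and condition number of the Hankel matrix. Their experiments, with randomly drawn frequencies, showed a much larger tolerance. They asked for a better tolerance bound, a guarantee under additive noise, and an extension to missing data.

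The best guarantees for Hankel methods with arbitrary outliers stop at a fraction of order $1/r$ [3]–[5], as does the on-grid result of [10]. The obstruction is the Dirac comb [6]. The signal with frequencies $j/r$ and equal amplitudes is incoherent and well conditioned, yet only about $n/r$ of its samples are nonzero. Results that pass this barrier assume random outlier locations or phases [2], [7]–[9]. The adversarial results of [9] either use a known low-degree spectrum, or need quantized amplitudes and give no efficient algorithm.

We keep the outliers adversarial and assume only that the frequencies are random. This does not remove combs from the problem. The outlier vector can itself be a comb, or any other sparse vector with a nearly low-rank Hankel matrix, and a low-rank approximation can then mistake it for signal. We prevent this by adding a convex constraint to the low-rank step. We call the resulting method Certified Structured Alternating Projections (CSAP). Table I compares the guarantees.

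**Table I.** Sufficient conditions for square Hankel matrices, up to constants.

| Method | Signal | Outliers | Samples $m$ | Tolerance $\alpha$ |
|---|---|---|---|---|
| Robust-EMaC [2] | incoherent | random locations | $\mu^2r^2\log^3n$ | $1$ |
| SAP [3] | incoherent | arbitrary | $\mu^2r^3\log^2n$ | $1/(\mu r)$ |
| ASAP [1] | incoherent | arbitrary | $n$ | $1/(\mu r\kappa)^2$ |
| HSNLD [5] | incoherent | arbitrary | $\mu^2r^2\kappa^4\log n$ | $1/(\mu r\kappa^2)$ |
| CSAP, $r\le n^{1/2-\varepsilon}$ | random frequencies | arbitrary | $r\log^7n$ | $1$ |
| CSAP, $r\le n^{1-\varepsilon}$ | random frequencies | arbitrary | $r\log^7n$ | $\min\{1,\sqrt n/r\}/\log n$ |

Our contributions are as follows. First, we pass the $1/r$ barrier for ranks up to $n^{1-\varepsilon}$. With full observation and $r\ge\sqrt n$, the classical condition $kr\lesssim n$ on the number $k$ of outliers becomes $kr\lesssim n^{3/2}/\log n$. Second, the tolerable fraction does not deteriorate when the number of samples falls to nearly $r$. Third, the convergence is global and stable under noise. This addresses all three questions of [1] for random frequencies. The price is running time: CSAP is polynomial but far slower than ASAP, and we report no experiments.

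Several ideas come from earlier work. The iteration follows [1], [3]. Imposing a sum-of-squares certificate as a constraint is a method of robust statistics [11]. Diakonikolas, Hopkins, Pensia and Tiegel [12] certified sparse singular values of $r\times n$ Gaussian matrices nearly up to the sparsity fraction $\sqrt n/r$, improving the fourth-moment certificate of [13]. Lemma 9 below is a Fourier counterpart of these results. It needs its own proof because the matrix is generated by only $r$ random numbers. Its first bound uses the counting behind Rudin's $\Lambda(4)$ sets [14], and its second uses an iterated matrix Khintchine inequality in the manner of [15]. Lemma 7 adapts Maurey's empirical method as used in [16].

### A. Formulation and Assumptions

Let $n=2N-1$. For even $n$, apply the results to the first and to the last $n-1$ samples. Let $\mathcal H(x)\in\mathbb C^{N\times N}$ have entries $x_{s+t}$, $0\le s,t<N$. We observe
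$$z_t=x_t+s_t+\eta_t,\qquad t\in\Omega,$$
where $s$ is the outlier vector and $\eta$ is arbitrary noise. Fix constants $\varepsilon\in(0,1/2)$ and $\Delta\ge0$.

**A1.** *The frequencies in (1) are independent and uniform on $[0,1)$, with $r\le n^{1-\varepsilon}$. The damping factors satisfy $0\le d_j\le\Delta/n$.*

**A2.** *Each index belongs to $\Omega$ with probability $p=m/n$, independently of the other indices and of the frequencies.*

**A3.** *The vector $s$ is supported on at most $k=\alpha m$ indices of $\Omega$.*

The amplitudes, damping factors, outliers and noise may all be chosen after the frequencies and $\Omega$ are revealed.

### B. Notations and Paper Organization

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The norm of the $K$ largest entries of $y$ is $\|y\|_{(K)}$. The operator $\mathcal S_k$ keeps $k$ largest entries, and $\mathcal P_\Omega$ keeps the entries in $\Omega$.

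Let $\rho_t=\min\{t+1,n-t\}$ be the length of the $t$-th antidiagonal. A tilde denotes reweighting: $\tilde x_t=\sqrt{\rho_t}\,x_t$. The map $\mathcal G\tilde x=\mathcal H(x)$ is an isometry into the matrices with the Frobenius norm. Its adjoint satisfies $\mathcal G^*\mathcal G=\mathcal I$ and $\mathcal G^*(B^T)=\mathcal G^*(B)$.

Put $M=4N$. For $\lambda\in\mathbb Z_M$, let $u_\lambda=M^{-1/2}(e^{2\pi\imath\lambda t/M})_{0\le t<N}$. The matrix $U$ with these columns satisfies $UU^*=I$. For $w\in\mathbb R^{\mathbb Z_M}$, put
$$T(w)=\sum_\lambda w_\lambda u_\lambda u_\lambda^* .$$
The constant $C$ may change from line to line.

Section II gives the algorithm and its guarantees. Section III contains the proofs, and Section IV lists what remains open.

## II. Algorithms

### A. The Constraint Set

Put $K=\lfloor 2k/p\rfloor+1$, and assume $K\le N$. We want to bound $v^*T(w)v$ over $K$-sparse unit vectors $v$, and we use a standard relaxation of this maximum. Let
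$$\mathcal V=\Big\{(b,v)\in\{0,1\}^N\times\mathbb C^N:\ \sum_tb_t=K,\ \|v\|=1\Big\},\qquad D=\operatorname{diag}(b).$$
A *pseudo-expectation* is a linear functional $\tilde{\mathbb E}$ on the real polynomial functions of degree at most six on $\mathcal V$, in the variables $b,\operatorname{Re}v,\operatorname{Im}v$. It must satisfy $\tilde{\mathbb E}1=1$, and $\tilde{\mathbb E}q^2\ge0$ whenever $\deg q\le3$. Define
$$\Phi(w)=\max_{\tilde{\mathbb E}}\ \tilde{\mathbb E}\,[v^*DT(w)Dv].$$
Let $\mathcal C$ be the set of Hermitian matrices $R$ for which some $w\ge0$ satisfies
$$0\preceq R\preceq I,\quad \operatorname{tr}R\le r,\quad R\preceq T(w),\quad \|w\|_1\le r\log n,\quad \Phi(w)\le \tfrac1{100}. \tag{2}$$
This set is compact and convex. It does not depend on $\Omega$.

### B. Main Algorithm

> **Algorithm 1: Certified Structured Alternating Projections**
>
> **Input:** $\mathcal P_\Omega z$, $r$, $k$, $p$. Set $\tilde x_0=0$.
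>
> **For** $i=0,1,2,\dots$
>
> 1. $\tilde s_{i+1}=\mathcal S_k\,\mathcal P_\Omega(\tilde z-\tilde x_i)$
> 2. $Y_i=\mathcal G\big(\tilde x_i+p^{-1}\mathcal P_\Omega(\tilde z-\tilde x_i-\tilde s_{i+1})\big)$
> 3. $R_{i+1}\in\arg\max_{R\in\mathcal C}\operatorname{tr}(RY_iY_i^*)$
> 4. $\tilde x_{i+1}=\mathcal G^*(R_{i+1}Y_i)$

With only the first two constraints in (2), steps 3 and 4 would be a truncated SVD followed by antidiagonal averaging.

Step 3 can be solved to accuracy $\zeta$ in time polynomial in $n$, the input size and $\log(1/\zeta)$. Indeed, the pseudo-expectations form a set of dimension $n^{O(1)}$ defined by one semidefinite constraint, and all their monomial moments lie in $[-1,1]$. The uniform measure on $\mathcal V$ has explicit rational moments. Its Gram matrices give bases of the polynomial functions on $\mathcal V$ and show that it is an interior point, with radius $2^{-n^{O(1)}}$. Hence $\Phi$ can be evaluated by the ellipsoid method.

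The pairs $(R,w)$ in (2) have the interior point $(cI,2c\mathbf 1)$ with $c=1/(400M)$. The reduction from weak optimization to weak membership for centered convex bodies [18] therefore applies. We analyze exact steps, and treat inexact ones at the end of Section III-B.

### C. Recovery Guarantee

We first show that the algorithm converges whenever the true column space is feasible.

**Theorem 1 (Global Convergence).** *There is an absolute constant $C_0$ with the following property. Suppose A2 holds with $m\ge C_0r\log^7n$. With probability at least $1-n^{-3}$, the following holds for every $\eta$, every $s$ satisfying A3, and every $x$ such that $P\mathcal H(x)=\mathcal H(x)$ for some orthogonal projector $P\in\mathcal C$:*
$$\|\mathcal H(x_i-x)\|_F\le 2^{-i}\|\mathcal H(x)\|_F+\frac{8\sqrt r}{p}\|\mathcal H(\mathcal P_\Omega\eta)\|+\frac{3}{\sqrt p}\|\mathcal P_\Omega\tilde\eta\|_{(2k)}\qquad(i\ge0). \tag{3}$$

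Random frequencies satisfy the hypothesis on $x$.

**Theorem 2 (Feasibility).** *There are $c_0>0$ and $n_0$, depending only on $\varepsilon$ and $\Delta$, with the following property. Suppose A1 holds, $n\ge n_0$, and either*
$$\alpha\le\frac{c_0}{\log n}\min\Big\{1,\frac{\sqrt n}{r}\Big\},\qquad\text{or}\qquad \alpha\le c_0\ \text{ and }\ r\le n^{1/2-\varepsilon}. \tag{4}$$
*With probability at least $1-\frac12n^{-2}$, for all admissible damping factors, the orthogonal projector $P$ onto the span of the vectors $(\omega_j^t)_{0\le t<N}$ belongs to $\mathcal C$.*

This span contains the columns of $\mathcal H(x)$. Combining the two theorems gives our main result.

**Theorem 3 (Robust Recovery).** *Suppose A1, A2 and (4) hold, $n\ge n_0$, and $m\ge C_0r\log^7n$. With probability at least $1-n^{-2}$ over the frequencies and $\Omega$, the bound (3) holds simultaneously for all amplitudes, all admissible damping factors, all outliers satisfying A3, and all noise vectors. In particular, when $\eta=0$ the iterates converge to $x$ at rate $1/2$.*

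**Remark 1.** Let $\eta$ have independent Gaussian entries of variance $\sigma^2$, independent of $\Omega$. Embedding a Hankel matrix in a row-permuted circulant gives $\|\mathcal H(\mathcal P_\Omega\eta)\|\lesssim\sigma\sqrt{m\log n}$ with high probability. A union bound over supports gives $\|\mathcal P_\Omega\eta\|_{(2k)}^2\lesssim\sigma^2(k\log(e/\alpha)+\log n)$. Thus (3) yields
$$\limsup_i\ \frac1N\|\mathcal H(x_i-x)\|_F\lesssim\sigma\sqrt{r\log n/m}+\sigma\sqrt{\alpha\log(e/\alpha)} .$$

**Remark 2.** The tolerance (4) involves $n$ rather than $m$. For a Gaussian matrix with $m$ columns, there is evidence that efficient certification needs $m\gtrsim\alpha^2r^2$ [12], [19]. We avoid such a condition by certifying on the full grid. Lemma 7 then transfers the certified property to $\Omega$, for all of $\mathcal C$ at once.

## III. Proofs

### A. Definitions and Auxiliary Lemmas

Define
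$$\mathcal T=\{\mathcal G^*(R^{1/2}A):R\in\mathcal C,\ \|A\|_F\le1\},\qquad |y|_*=\sup_{h\in\mathcal T}|\langle h,y\rangle|=\sup_{R\in\mathcal C}\|R^{1/2}\mathcal Gy\|_F .$$
The set $\mathcal T$ lies in the unit ball and is closed under multiplication by scalars of modulus at most one. Since $\operatorname{tr}R\le r$, we have $|y|_*\le\sqrt r\,\|\mathcal Gy\|$.

Extend pseudo-expectations to complex polynomials by linearity. Let $q,q'$ be vectors of polynomials of degree at most three, and let $B$ be a constant matrix. Positivity on squares gives
$$|\tilde{\mathbb E}\langle q,q'\rangle|^2\le\tilde{\mathbb E}\|q\|^2\,\tilde{\mathbb E}\|q'\|^2,\qquad \tilde{\mathbb E}\|Bq\|^2\le\|B\|^2\,\tilde{\mathbb E}\|q\|^2. \tag{5}$$
On $\mathcal V$ we have $\|q\|^2=\|Dq\|^2+\|(I-D)q\|^2$. Hence
$$\tilde{\mathbb E}\|Dq\|^2\le\tilde{\mathbb E}\|q\|^2\qquad\text{if }\deg q\le2. \tag{6}$$

**Lemma 4.** *The function $\Phi$ is sublinear, nondecreasing in each coordinate, and invariant under translations of $\mathbb Z_M$. Moreover, $\Phi(\mathbf 1)\le1$, and $\|h\|_{(K)}^2\le1/100$ for every $h\in\mathcal T$.*

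*Proof.* The function $\Phi$ is a maximum of linear functions, with coefficients $\tilde{\mathbb E}|u_\lambda^*Dv|^2\ge0$. This gives sublinearity and monotonicity. Translating $w$ conjugates $T(w)$ by a diagonal unitary matrix. That matrix commutes with $D$ and can be absorbed into $v$. The bound on $\Phi(\mathbf 1)$ follows from $T(\mathbf 1)=I$ and (6).

Evaluation at a point of $\mathcal V$ is a pseudo-expectation. So $v^*Rv\le\|v\|^2/100$ whenever $R\in\mathcal C$ and $v$ is $K$-sparse. If $y$ is $K$-sparse, so is every column of $\mathcal Gy$. Hence $|y|_*\le\|y\|/10$, and the last claim follows by duality. ∎

**Lemma 5.** *Suppose $P\in\mathcal C$ is an orthogonal projector with $P\mathcal H(x)=\mathcal H(x)$. Let $Y=\mathcal Gy$, and let $R$ maximize $\operatorname{tr}(RYY^*)$ over $\mathcal C$. Then*
$$\mathcal G^*(RY)-\tilde x\in4\,|y-\tilde x|_*\cdot\operatorname{conv}\mathcal T .$$

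*Proof.* Put $L=\mathcal H(x)$, $E=Y-L$, $\tau=|y-\tilde x|_*$ and $\xi=\|(I-R)^{1/2}L\|_F$. Optimality of $R$ gives
$$\|(I-R)^{1/2}Y\|_F^2\le\|(I-P)Y\|_F^2\le\|E\|_F^2 .$$
Expanding the left side, we obtain
$$\xi^2\le2|\langle(I-R)L,E\rangle|+\|R^{1/2}E\|_F^2 .$$
Both $L$ and $E$ are symmetric, so $L=LP^T$ and $\|EP^T\|_F=\|PE\|_F\le\tau$. Therefore
$$|\langle(I-R)L,E\rangle|=|\langle(I-R)L,EP^T\rangle|\le\xi\tau .$$
Thus $\xi^2\le2\xi\tau+\tau^2$, and $\xi\le3\tau$. Since $\mathcal G^*$ is invariant under transposition,
$$\mathcal G^*(RY)-\tilde x=\mathcal G^*\big(R^{1/2}\cdot R^{1/2}E\big)-\mathcal G^*\big(P\cdot L(I-R)^T\big).$$
The first term lies in $\tau\mathcal T$ and the second in $3\tau\mathcal T$. ∎

For $h\in\mathbb C^n$, let $\|h\|_A$ be the least value of $\sum_\lambda|c_\lambda|$ over all representations $h_t=\sum_{\lambda\in\mathbb Z_M}c_\lambda e^{2\pi\imath\lambda t/M}$, $0\le t<n$. This norm dominates $\|\cdot\|_\infty$ and is submultiplicative under entrywise products.

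**Lemma 6.** *Every $h\in\mathcal T$ satisfies $\|h\|_A^2\le Cr\log^4n/n$.*

*Proof.* Let $h=\mathcal G^*(R^{1/2}A)$, with $R\preceq T(w)$ as in (2). Then $R^{1/2}=U\operatorname{diag}(w)^{1/2}B$ for some contraction $B$. So column $j$ of $R^{1/2}A$ is a combination of the $u_\lambda$ whose coefficients have $\ell_1$ norm at most $\|w\|_1^{1/2}\|A_j\|$, where $A_j$ is column $j$ of $A$. It follows that
$$h=\sum_{j=0}^{N-1}\chi_jh_j,\qquad \|h_j\|_A\le(\|w\|_1/M)^{1/2}\|A_j\|,\qquad \chi_j(t)=\rho_t^{-1/2}\,1_{[j,j+N)}(t).$$
Extended by zero to $\mathbb Z_M$, the function $\chi_j$ has total variation at most $V_j=4\min\{j+1,N-j\}^{-1/2}$. By summation by parts, its Fourier coefficient at $\lambda$ is at most $CV_j/(1+|\lambda|)$, where $|\lambda|$ is the cyclic distance to zero. Hence $\|\chi_j\|_A\le CV_j\log n$. Since $\sum_jV_j^2\le C\log n$, the Cauchy–Schwarz inequality completes the proof. ∎

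**Lemma 7.** *Suppose A2 holds with $m\ge C_0r\log^7n$. With probability at least $1-n^{-3}$, all $h,h'\in\operatorname{conv}\mathcal T$ satisfy*
$$|\langle h',(\mathcal I-p^{-1}\mathcal P_\Omega)h\rangle|\le\tfrac1{16},\qquad \|\mathcal P_\Omega h\|_{(2k)}^2\le\tfrac p{32}. \tag{7}$$

*Proof.* By Lemma 6, we can choose $\Lambda$ with $\Lambda^2=Cr\log^4n/n$ and $\|h\|_A\le\Lambda/2$ on $\operatorname{conv}\mathcal T$. Fix a small absolute constant $\delta>0$.

Every $h$ with $\|h\|_A\le\Lambda$ lies in the convex hull of the $4M$ vectors $\imath^l\sqrt2\Lambda\,(e^{2\pi\imath\lambda t/M})_t$, where $0\le l<4$. Let $\mathcal N_q$ be the set of averages of $q$ such vectors. Sampling from the convex combination and applying Hoeffding's inequality gives some $y\in\mathcal N_q$ with
$$\|h-y\|_\infty\le C\Lambda\sqrt{\log n/q}.$$
There are at most $(n+1)(4M)^q$ sets of the form $E=\{t:|y_t|>u\}$ with $y\in\mathcal N_q$. By Bernstein's inequality and a union bound, with probability at least $1-n^{-3}$ every such set, for every $q\ge1$, satisfies
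$$\big||\Omega\cap E|-p|E|\big|\le\delta p|E|+C\delta^{-1}q\log n .$$

Fix $h$ with $\|h\|_A\le\Lambda$. Let $F(u)$ count the indices with $|h_t|>u$, and let $F_\Omega(u)$ count those in $\Omega$. For $0<u\le\Lambda$, choose $q\le C\delta^{-2}\Lambda^2u^{-2}\log n$ and $y\in\mathcal N_q$ with $\|h-y\|_\infty\le\delta u/2$. Apply the last display to the level sets of $y$ at heights $(1\pm\delta/2)u$. With $B=C_\delta\Lambda^2\log^2n$, this gives
$$(1-\delta)pF((1+\delta)u)-B/u^2\ \le\ F_\Omega(u)\ \le\ (1+\delta)pF((1-\delta)u)+B/u^2. \tag{8}$$
Integrate (8) against $2u\,du$ over $[\Lambda/n,\Lambda]$. The omitted range $u<\Lambda/n$ contributes $O(\Lambda^2/n)$. We get
$$\big|p^{-1}\|\mathcal P_\Omega h\|^2-\|h\|^2\big|\le C\delta\|h\|^2+C_\delta\, r\log^7n/m .$$
Next use $\|\mathcal P_\Omega h\|^2_{(2k)}=\int_0^\Lambda2u\min\{2k,F_\Omega(u)\}\,du$ and $2k\le pK$. The same integration gives
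$$p^{-1}\|\mathcal P_\Omega h\|_{(2k)}^2\le(1+C\delta)\|h\|_{(K)}^2+C_\delta\, r\log^7n/m .$$
Choose $\delta$ small and then $C_0$ large. The first estimate, applied to the four vectors $h+\imath^lh'$, gives the first part of (7) by polarization. The second estimate and Lemma 4 give the second part. ∎

### B. Convergence Analysis

*Proof of Theorem 1.* Assume (7). Put $h=\tilde x_i-\tilde x$, and suppose $h\in\gamma_i\operatorname{conv}\mathcal T$. For $i=0$ this holds with $\gamma_0=\|\mathcal H(x)\|_F$, because $\tilde x=\mathcal G^*(P\mathcal H(x))$.

Let $J\subset\Omega$ be the union of the supports of $\tilde s$ and $\tilde s_{i+1}$, so that $|J|\le2k$. The vector $\tilde s_{i+1}$ is a best $k$-sparse approximation of $\tilde s+\mathcal P_J(\tilde\eta-h)$, and $\tilde s$ is also $k$-sparse. Hence
$$\|\tilde s-\tilde s_{i+1}\|\le2\|\mathcal P_J(\tilde\eta-h)\|\le2\sqrt{p/32}\,\gamma_i+2\|\mathcal P_\Omega\tilde\eta\|_{(2k)}. \tag{9}$$
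We have $Y_i=\mathcal Gy$, where
$$y-\tilde x=(\mathcal I-p^{-1}\mathcal P_\Omega)h+p^{-1}(\tilde s-\tilde s_{i+1})+p^{-1}\mathcal P_\Omega\tilde\eta .$$
By the first part of (7), the first term has $|\cdot|_*$ at most $\gamma_i/16$. By the second part, $|y'|_*\le\sqrt{p/32}\,\|y'\|$ for every $y'$ supported in $J$. Together with (9), this gives
$$|y-\tilde x|_*\le\frac{\gamma_i}8+\frac{2}{\sqrt{32p}}\|\mathcal P_\Omega\tilde\eta\|_{(2k)}+\frac{\sqrt r}{p}\|\mathcal H(\mathcal P_\Omega\eta)\| .$$
By Lemma 5, we may therefore take
$$\gamma_{i+1}=\frac{\gamma_i}2+\sqrt{\frac2p}\,\|\mathcal P_\Omega\tilde\eta\|_{(2k)}+\frac{4\sqrt r}{p}\|\mathcal H(\mathcal P_\Omega\eta)\| .$$
Since $\|\mathcal H(x_i-x)\|_F\le\gamma_i$, summing the geometric series proves (3). ∎

Inexact steps are harmless. A feasible $R$ whose objective value is within $\zeta$ of the optimum increases $\xi$ in Lemma 5 by at most $\sqrt\zeta$. Also $I/(400M)\in\mathcal C$, so $\mathcal T$ contains the ball of radius $(400M)^{-1/2}$. A rounding error of norm $\zeta$ in step 4 thus increases $\gamma_{i+1}$ by at most $C\sqrt n\,\zeta$.

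### C. Feasibility

We first dominate $P$ by an operator $T(w)$ with $w$ concentrated near the frequencies. We then bound $\Phi(w)$.

Measure distance on $\mathbb R/\mathbb Z$ in units of $1/N$. Join two frequencies if their distance is less than $\log^2n$, and call the connected components *clusters*. Define
$$\Sigma_0=\{\lfloor Mf_j\rfloor:1\le j\le r\}\subset\mathbb Z_M,\qquad \beta(\lambda)=(1+|\lambda|)^{-3/2}.$$
Note that $\|\beta\|_1\le C$.

**Lemma 8.** *Suppose every cluster has at most $\ell$ members, and $n$ is large in terms of $\ell$ and $\Delta$. Then, for all admissible damping factors,*
$$P\preceq C_{\ell,\Delta}\,T(\beta*1_{\Sigma_0}).$$

*Proof.* Constants in this proof depend on $\ell$ and $\Delta$. For a function $y$ supported in $(-2N,2N)$, put $\hat y(\lambda)=M^{-1/2}\sum_ty(t)e^{-2\pi\imath\lambda t/M}$. Parseval's identity holds for such functions. Let $Sy(t)=y(t+1)$. For a cluster $c$, let $v_c$ be any linear combination of the sequences $(\omega_j^t)_{t\in\mathbb Z}$ with $j\in c$. We write $\|v_c\|_I$ for its norm on an interval $I$, and $\|v_c\|$ when $I=[0,N)$.

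**Part 1: extrapolation.** We claim that
$$\|v_c\|_{[-2N,3N]}\le C\|v_c\|_{[N/3,2N/3]}. \tag{10}$$
Let $l=\lfloor N/(4\ell)\rfloor$. Then $\prod_{j\in c}(S^l-\omega_j^l)v_c=0$. The coefficients of this recurrence have total modulus at most $2^\ell$, and the two extreme ones have modulus at least $e^{-\Delta}$. So the norm on a block of length $l$ is at most $2^\ell e^\Delta$ times the largest norm on the $\ell$ preceding blocks. The same holds for the $\ell$ following blocks. The interval $[N/3,2N/3]$ contains $\ell$ consecutive blocks, and $O(\ell)$ more cover $[-2N,3N]$. This proves (10).

**Part 2: localization.** Let $\chi:\mathbb Z\to[0,1]$ be supported in $(-N,2N)$, with $|\chi(t+1)-\chi(t)|\le3/N$. Let $\operatorname{dist}(\lambda,c)$ be the distance from $\lambda/M$ to the frequencies of $c$. We claim that for $X\ge1$,
$$\sum_{\operatorname{dist}(\lambda,c)\ge X}|\widehat{\chi v_c}(\lambda)|^2\le CX^{-2}\|v_c\|^2. \tag{11}$$
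The sum is empty unless $X\le N/2$. Put $H=\lceil e^\Delta N/X\rceil$. If $\ell H>N$, then $X\le C$, and (11) follows from (10). Otherwise define
$$F=\prod_{j\in c}\Big(I-\frac1H\sum_{l=0}^{H-1}\omega_j^{-l}S^l\Big)=\sum_{0\le l<\ell H}F_lS^l .$$
Then $Fv_c=0$ and $\sum_l|F_l|\le C$. Consequently
$$F(\chi v_c)(t)=\sum_lF_l\,\big(\chi(t+l)-\chi(t)\big)\,v_c(t+l).$$
This function is supported in $(-2N,2N)$. By (10), its norm is at most $C\|v_c\|/X$.

Suppose $\operatorname{dist}(\lambda,c)\ge X$, and put $\zeta=\omega_j^{-1}e^{2\pi\imath\lambda/M}$. Then $1\le|\zeta|^H\le e^\Delta$ and $|\zeta-1|\ge4X/N$. Thus $|H^{-1}\sum_{l<H}\zeta^l|\le1/2$. The Fourier multiplier of $F$ therefore has modulus at least $2^{-\ell}$ at $\lambda$, and (11) follows.

**Part 3: different clusters.** Let $\varphi(t)=\min\{1,3t/N,3(N-t)/N\}_+$. If two clusters $c,c'$ are at distance $X$, then every $\lambda$ is at distance at least $X/2$ from one of them. By Parseval's identity and (11),
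$$|\langle\varphi v_c,\varphi v_{c'}\rangle|\le C\|v_c\|\|v_{c'}\|/\operatorname{dist}(c,c').$$
Points of different clusters are at least $\log^2n$ apart. Hence
$$\sum_{c'\ne c}\frac1{\operatorname{dist}(c,c')}\le2\ell\sum_{l\le N}\frac1{l\log^2n}\le \frac C{\log n}.$$
Also $\|\varphi v_c\|\ge\|v_c\|/C$ by (10). For large $n$, the sum $v=\sum_cv_c$ therefore satisfies
$$\sum_c\|v_c\|^2\le C\|\varphi v\|^2\le C\|v\|^2. \tag{12}$$

**Part 4: domination.** Let $\psi(t)=\min\{1,(t+N)/N,(2N-t)/N\}_+$, which equals one on $[0,N)$. Put $w_c(\lambda)=(1+\operatorname{dist}(\lambda,c))^{-3/2}$. Summing (11) over dyadic $X$, and using (10) for distances below one, gives
$$\sum_\lambda|\widehat{\psi v_c}(\lambda)|^2/w_c(\lambda)\le C\|v_c\|^2 .$$
For $y\in\mathbb C^N$, extended by zero, we have $\langle y,v\rangle=\sum_c\langle\hat y,\widehat{\psi v_c}\rangle$ and $\hat y(\lambda)=u_\lambda^*y$. By the Cauchy–Schwarz inequality and (12),
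$$|\langle y,v\rangle|^2\le C\|v\|^2\;y^*T\Big(\sum_cw_c\Big)y .$$
Taking $v=Py$ gives $P\preceq CT(\sum_cw_c)$. Finally, $w_c(\lambda)\le8\max_{j\in c}\beta(\lambda-\lfloor Mf_j\rfloor)$, and different clusters use different points of $\Sigma_0$. Hence $\sum_cw_c\le8\,\beta*1_{\Sigma_0}$. ∎

The next lemma is the source of the tolerance $\sqrt n/r$.

**Lemma 9.** *Let $\Gamma\subset\mathbb Z_M$, and suppose every nonzero element has at most $\nu\ge1$ representations as a difference of two elements of $\Gamma$. Let $g$ have independent uniform signs on $\Gamma$ and vanish elsewhere. Put $\vartheta=K/M$. Then*
$$\Phi(g)^2\le\vartheta+\sqrt{\vartheta\nu}. \tag{13}$$
*Moreover, with probability at least $1-n^{-3}$,*
$$\Phi(g)^2\le C\vartheta\sqrt\nu\,\log n. \tag{14}$$

*Proof.* **Part 1: reduction to a trace.** Fix a pseudo-expectation. Put $G=\operatorname{diag}(g)$ and $Q=U^*DU$. Then $Q_{\lambda\lambda'}=\hat b(\lambda-\lambda')$, where now $\hat b(\xi)=M^{-1}\sum_tb_te^{-2\pi\imath\xi t/M}$. On $\mathcal V$,
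$$\hat b(0)=\vartheta,\qquad\sum_\xi|\hat b(\xi)|^2=\vartheta .$$
Define
$$Q_0=Q-\vartheta I,\qquad Z=GQ_0G,\qquad X=DUGU^*D,\qquad W=DUZU^*D .$$
The entries of $Z$, $X$ and $W$ have degrees at most one, two and three. On $\mathcal V$ we have $X^2=\vartheta DUG^2U^*D+W$. Hence (5) and (6) give
$$(\tilde{\mathbb E}\,v^*Xv)^2\le\tilde{\mathbb E}\,v^*X^2v\le\vartheta+\tilde{\mathbb E}\langle vv^*,W\rangle\le\vartheta+(\tilde{\mathbb E}\|W\|_F^2)^{1/2}. \tag{15}$$
The matrix $Z$ is supported on $\Gamma\times\Gamma$ and has zero diagonal. So
$$\tilde{\mathbb E}\|Z\|_F^2\le\nu\sum_\xi\tilde{\mathbb E}|\hat b(\xi)|^2=\nu\vartheta .$$
By (5) and (6), both $\tilde{\mathbb E}\|DUZ\|_F^2$ and $\tilde{\mathbb E}\|W\|_F^2$ are at most $\nu\vartheta$. This proves (13).

For (14), we use the identity
$$\|W\|_F^2=\operatorname{tr}(ZQZQ)=\operatorname{tr}\big((GQ_0)^4\big)+2\vartheta\|DUZ\|_F^2-\vartheta^2\|Z\|_F^2 .$$
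The trace on the right is a sum over quadruples $(\lambda_1,\dots,\lambda_4)\in\Gamma^4$ whose cyclic differences $\xi_i=\lambda_i-\lambda_{i+1}$ are all nonzero. Form an $M^2\times M^2$ matrix $B$ by letting each such quadruple add $g_{\lambda_1}g_{\lambda_2}g_{\lambda_3}g_{\lambda_4}$ to the entry in row $(\xi_1,\xi_3)$ and column $(\xi_2,\xi_4)$. With $y=\hat b\otimes\hat b$, the trace equals $y^TBy$, and $\|y\|^2=\vartheta^2$. By (5),
$$\tilde{\mathbb E}\|W\|_F^2\le\vartheta^2(\|B\|+2\nu). \tag{16}$$
The matrix $B$ does not depend on $\tilde{\mathbb E}$. In view of (15) and (16), it remains to show that $\|B\|\le C\nu\log^2n$.

**Part 2: repeated indices.** Quadruples with $\lambda_1=\lambda_3$ contribute only to entries with $(\xi_2,\xi_4)=(-\xi_1,-\xi_3)$. The remaining quadruples with $\lambda_2=\lambda_4$ contribute only to entries with $(\xi_2,\xi_4)=(-\xi_3,-\xi_1)$. Each family gives a matrix with at most one nonzero entry in each row and column, of modulus at most $\nu$. Thus $\|B\|\le\|B^\circ\|+2\nu$, where $B^\circ$ collects the quadruples with four distinct entries.

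**Part 3: distinct indices.** Color $\Gamma$ independently and uniformly with four colors. Let $B^\pi$ collect the quadruples in which each $\lambda_i$ has color $i$. Then $B^\circ=4^4\,\mathbb E_\pi B^\pi$. For a fixed coloring $\pi$, the matrix $B^\pi$ is linear in each of four independent families of signs.

We use the following inequality [17]. For fixed $n_1\times n_2$ matrices $A_l$ and independent uniform signs $\epsilon_l$,
$$\mathbb P\Big(\Big\|\sum_l\epsilon_lA_l\Big\|>\tau\max\Big\{\Big\|\sum_lA_lA_l^*\Big\|,\Big\|\sum_lA_l^*A_l\Big\|\Big\}^{1/2}\Big)\le(n_1+n_2)e^{-\tau^2/2}.$$
The square roots of the two quantities in the maximum are the norms of the horizontal and vertical concatenations of the $A_l$.

Apply the inequality to each family in turn, conditioning on the later families. Each application removes one family of signs and appends its index to the row or the column label. There are $1+2+4+8$ applications, and all dimensions are at most $M^6$. So, with probability at least $1-30M^6e^{-\tau^2/2}$,
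$$\|B^\pi\|\le\tau^4\max_{I\subset\{1,2,3,4\}}\|B_I\| .$$
Here $B_I$ is the zero-one matrix in which each properly colored quadruple occupies row $(\xi_1,\xi_3,(\lambda_i)_{i\in I})$ and column $(\xi_2,\xi_4,(\lambda_i)_{i\notin I})$.

A row label fixes the differences within the pairs $\{1,2\}$ and $\{3,4\}$. A pair that meets $I$ is then determined, and any other pair has at most $\nu$ choices. So row sums are at most $\nu^{e_1}$, where $e_1$ counts those of the two pairs that are disjoint from $I$. Likewise, column sums are at most $\nu^{e_2}$, where $e_2$ counts those of $\{2,3\}$ and $\{4,1\}$ that are contained in $I$.

Each pair of the first kind meets each pair of the second kind, so $e_1\ge1$ forces $e_2=0$. Thus $e_1+e_2\le2$, and Schur's test gives $\|B_I\|\le\nu^{(e_1+e_2)/2}\le\nu$.

Take $\tau^2=40\log M$. Since always $\|B^\pi\|\le M^4$, convexity gives
$$\mathbb E\big(\|B^\circ\|-4^4\tau^4\nu\big)_+\le4^4\cdot M^4\cdot30M^{-14}.$$
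By Markov's inequality, $\|B^\circ\|\le C\nu\log^2n$ with probability at least $1-n^{-3}$. ∎

*Proof of Theorem 2.* Throughout, $n$ is large in terms of $\varepsilon$ and $\Delta$.

**Part 1: clusters are small.** Let $\ell=\lceil8/\varepsilon\rceil$. If a cluster has more than $\ell$ members, then some arc of length $\ell\log^2n/N$ that starts at a frequency contains $\ell$ others. This has probability at most
$$r\,(r\ell\log^2n/N)^\ell\le n^{1-\varepsilon\ell/2}\le n^{-3}.$$
Outside this event, Lemma 8 gives $P\preceq T(w)$ with $w=C_{\ell,\Delta}\,\beta*1_{\Sigma_0}$. We have $0\preceq P\preceq I$, $\operatorname{tr}P\le r$ and $\|w\|_1\le r\log n$. By Lemma 4,
$$\Phi(w)\le C_{\ell,\Delta}\|\beta\|_1\,\Phi(1_{\Sigma_0}).$$
It therefore suffices to prove $\Phi(1_{\Sigma_0})\le3\theta$, for a small constant $\theta=\theta(\varepsilon,\Delta)$.

**Part 2: symmetrization.** Let $\Sigma$ contain each element of $\mathbb Z_M$ independently with probability $q=(2r+100\log n)/M\le\theta$. Then $|\Sigma|\ge r$ with probability at least $1-n^{-3}$. Given their sizes, both $\Sigma_0$ and $\Sigma$ are uniformly distributed. We can therefore couple them so that $\Sigma_0\subset\Sigma$ whenever $|\Sigma|\ge r$. In that case, Lemma 4 gives
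$$\Phi(1_{\Sigma_0})\le\theta+\Phi(1_\Sigma-q\mathbf 1).$$
Let $\Sigma'$ be an independent copy of $\Sigma$, and put $g=1_\Sigma-1_{\Sigma'}$. The function $(\Phi-\theta)_+$ is convex, and $\Phi(g)\le1$. By the inequalities of Markov and Jensen,
$$\mathbb P\big(\Phi(1_\Sigma-q\mathbf 1)>2\theta\big)\le\theta^{-1}\,\mathbb E(\Phi(g)-\theta)_+\le\theta^{-1}\,\mathbb P(\Phi(g)>\theta). \tag{17}$$

**Part 3: counting differences.** The support $\Gamma$ of $g$ contains each element independently with probability at most $2q$. Given $\Gamma$, the signs of $g$ are independent and uniform.

For $\xi\ne0$, the pairs $(\lambda,\lambda+\xi)$ split into at most three families of disjoint pairs. In each family, the number of pairs contained in $\Gamma$ is binomial with mean at most $4Mq^2$. It reaches $l$ with probability at most $(4eMq^2/l)^l$. A union bound shows that, with probability at least $1-n^{-3}$, Lemma 9 applies with
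$$\nu\le C(r^2/n+\log n),\qquad\text{and with}\quad\nu\le C/\varepsilon\quad\text{if }r\le n^{1/2-\varepsilon}.$$

**Part 4: conclusion.** Note that $\vartheta=K/M\le\alpha+1/M$. There are three cases.

- Under the second condition in (4), $\vartheta\nu\le Cc_0/\varepsilon$, and we use (13).
- Under the first condition with $r^2\le n\log n$, we have $\vartheta\nu\le Cc_0$, and we again use (13).
- Under the first condition with $r^2>n\log n$, we have $\vartheta\sqrt\nu\log n\le Cc_0$, and we use (14).

In each case, a sufficiently small $c_0$ gives $\mathbb P(\Phi(g)>\theta)\le2n^{-3}$. By (17), the total failure probability is at most $(2+2/\theta)n^{-3}\le\frac12n^{-2}$. ∎

## IV. Conclusion

For random frequencies, a spectrally sparse signal can be recovered in polynomial time from nearly $r$ samples, with a fraction of adversarial outliers far above $1/r$. The fraction is constant for $r\le n^{1/2-\varepsilon}$, and of order $\min\{1,\sqrt n/r\}/\log n$ for $r\le n^{1-\varepsilon}$.

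We have not proved that $\sqrt n/r$ is the limit for efficient algorithms. It matches the apparent computational threshold for Gaussian matrices [12], [19], but those lower bounds do not cover Fourier matrices. On the grid, Bourgain's $\Lambda(p)$ theorem [20] implies that no signal on a typical set of $n^{1-\varepsilon}$ frequencies concentrates on a small constant fraction of the samples. Whether an efficient algorithm can exploit this remains open. It would also be valuable to reach our tolerance at a cost comparable to that of ASAP.
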